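\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Local minimizers are almost global for the Steiner problem and for branched transport}
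\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks in $\R^d$ which connect a source to finitely many sinks, with a cost $\theta^p$ per unit length, where $\theta$ is the transported mass and $0\le p<1$. The case $p=0$ is the Steiner problem. We prove that a network which cannot be improved by adding $q$ segments and rerouting the flux is within a factor $1+C/\log q$ of the global minimum. The constant does not depend on the number, the positions or the masses of the sinks. For the cost $1+\alpha\theta$ a similar principle holds with unit masses and fails with arbitrary masses. We also prove that an annealing procedure, which inserts or deletes one Steiner point at a time, finds a tree of expected length at most $1+\delta$ times the minimum. This holds for every set of terminals, with a number of steps linear in the number of terminals.
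\end{abstract}

\section{Introduction}

This paper studies how far a local minimizer of a network problem can be from the global minimum. The question comes from the numerical treatment of the Steiner problem and of branched transport~\cite{Gil,Xia03}. These problems have phase-field approximations which are easy to implement~\cite{OS,BLS,CFM,CFM2,FRW}. Their justification by $\Gamma$-convergence concerns global minimizers, whereas the algorithms produce local ones. Chambolle, Ferrari and Merlet~\cite{CFM} lower the width of the phase field gradually, observe that their descent may stop at a wrong network, and add a perturbation step to dislodge it. We show that stability under perturbations of bounded complexity does force a network to be almost optimal, however many terminals there are. We also show that, for the Steiner problem, a noisy descent from coarse to fine scales reaches an almost optimal network.

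Let us fix the setting. Let $d\ge2$. We call \emph{polyhedral measure} a vector measure $\sigma=\theta\xi\,\Hone\llcorner M$, where $M\subset\R^d$ is a finite union of non-overlapping segments, on each of which the multiplicity $\theta>0$ and the unit tangent $\xi$ are constant. Its energy is
\[
\E(\sigma)=\int_M f(\theta)\dif\Hone,
\qquad\text{with }\ f(\theta)=\theta^p\ \ (0\le p<1)\quad\text{or}\quad f(\theta)=1+\alpha\theta\ \ (\alpha>0).
\]
We are given a set $S=\{x_0,\dots,x_N\}$ of $N+1\ge2$ distinct \emph{terminals} and masses $m_1,\dots,m_N>0$. A \emph{flux} is a polyhedral measure such that
\begin{equation}\label{eq:div}
\nabla\cdot\sigma=\sum_{i=1}^N m_i(\delta_{x_0}-\delta_{x_i}).
\end{equation}
We write $\E_*$ for the infimum of $\E$ over fluxes. For $p=0$ it is the length $L_*$ of a Steiner minimal tree of $S$.

A \emph{$q$-perturbation} of a polyhedral measure $\sigma$ is a polyhedral measure with the same divergence, supported in the union of $\supp\sigma$ and of at most $q$ segments. A flux is \emph{$q$-stable} if none of its $q$-perturbations has smaller energy. Our first result is the following.

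\begin{theorem}[Power costs]\label{thm:power}
Let $f(\theta)=\theta^p$ with $0\le p<1$. There are constants $C$ and $q_0$, depending only on $d$ and $p$, such that for $q\ge q_0$ every $q$-stable flux $\sigma$ satisfies
\[
\E(\sigma)\le\Big(1+\frac{C}{\log q}\Big)\E_*.
\]
\end{theorem}

The limit energy of~\cite{CFM} has the affine cost and unit masses. It obeys the same principle, but here the assumption on the masses cannot be dropped.

\begin{theorem}[Affine cost]\label{thm:affine}
Let $f(\theta)=1+\alpha\theta$ with $\alpha>0$.
\begin{enumerate}[a)]
\item For every $\delta>0$ there is $q=q(d,\alpha,\delta)$ such that, if $m_1=\dots=m_N=1$, every $q$-stable flux satisfies $\E(\sigma)\le(1+\delta)\E_*$.
\item For every $q$ there are terminals in $\R^2$, masses, and a $q$-stable flux $\sigma$ with $\E(\sigma)\ge(1+10^{-6})\E_*$.
\end{enumerate}
\end{theorem}

For the Steiner problem, noise can take the place of the perturbations of complexity $q$. For a finite set $Z\subset\R^d$, let $L(Z)$ be the length of a minimum spanning tree of $S\cup Z$, so that $L_*=\min_Z L(Z)$. Algorithm~\ref{alg} in Section~\ref{sec:anneal} runs the heat-bath dynamics for the energy $L(Z)+r\,\#Z$. Each step proposes to insert or delete a single point of a grid near the terminals. The mesh, the range of the proposals and the temperature are proportional to $r$, which decreases geometrically.

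\begin{theorem}[Annealing]\label{thm:anneal}
For every $\delta>0$ the parameters of Algorithm~\ref{alg} can be chosen, depending only on $d$ and $\delta$, so that the following holds. For every $S$, the algorithm makes at most $C(d,\delta)\,N$ steps and returns a random set $Z$ with
\[
\Ex\,L(Z)\le(1+\delta)L_*.
\]
\end{theorem}

The closest earlier result is due to Cohen-Addad and Mathieu~\cite{CAM}. They proved that local search is an approximation scheme for the planar Steiner problem when the terminals are \emph{random}. Theorem~\ref{thm:points} below removes the randomness, in every dimension, at the price of a larger neighborhood. For the travelling salesman problem this is impossible: $q$-optimal tours in the plane can be longer than the optimum by an unbounded factor~\cite{BHZ}. We know of no earlier result of this kind for $0<p<1$.

The Steiner problem is NP-hard~\cite{GGJ}. It has approximation schemes based on dynamic programming, due to Arora~\cite{Aro} and Mitchell~\cite{Mit} and accelerated in~\cite{RS,KNW}. Calibrations and convex relaxations~\cite{MM,BOO} certify optimality when the relaxation is tight. Theorem~\ref{thm:power} gives a certificate of almost optimality which every minimizer possesses; such a posteriori estimates are among the goals listed in~\cite{Xia26}. Simulated annealing~\cite{KGV} has been applied to Steiner trees since~\cite{Lun}. Its general convergence theory~\cite{Haj} gives no polynomial bound. Worst-case polynomial bounds are known for matchings~\cite{SH} and for minimum spanning trees~\cite{DRW}, and to our knowledge Theorem~\ref{thm:anneal} is the first one for the Steiner problem.

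\begin{remark}
Our results concern sharp networks. We make no claim about the alternate minimization of the phase-field functional in~\cite{CFM}. The constants are large: $q$ in Theorem~\ref{thm:power} is exponential in the inverse accuracy, and $C(d,\delta)$ in Theorem~\ref{thm:anneal} is doubly exponential. Each annealing step requires the update of a minimum spanning tree, so we do not improve the running time of the known schemes.
\end{remark}

The proofs cut a network into parts, each living in one cube and one range of scales, and compare each part with an optimal network. The cuts are made at random, as in the shifting technique of~\cite{HM,Aro}. The loss $1/\log q$ has the same origin as in the theorem of Borchers and Du~\cite{BD}. The difficulty is that the number of scales is unbounded, so an error proportional to the energy cannot be afforded at each scale. For $p=0$ we avoid it by means of an almost optimal graph in which nearby points are connected nearby. For $p>0$ we use a Hardy-type inequality on trees.

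\textbf{Structure of the paper:} Section~\ref{sec:not} collects the notation and constructs the graph just mentioned. Section~\ref{sec:local} contains the estimate for Steiner trees in one range of scales. Theorem~\ref{thm:power} is proved in Section~\ref{sec:power}, Theorem~\ref{thm:affine} in Section~\ref{sec:affine} and Theorem~\ref{thm:anneal} in Section~\ref{sec:anneal}.

\section{Notation and Preliminary Results}\label{sec:not}

We write $\#A$ for the cardinality of $A$ and $A\sd A'$ for the symmetric difference. The length of an edge $e$ is $|e|$ and the total length of a graph $G$ is $|G|$. We set $h(x)=\dist(x,S)$ and we choose a terminal $t(x)$ nearest to $x$. Cubes are half-open. The letters $C,c$ denote positive constants depending only on $d$, and also on $p$ in Section~\ref{sec:gilbert}.

The parameter $\Lambda$ is always assumed larger than a suitable such constant. With $U$ uniformly distributed in $[0,1]$, we define the random scales
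\[
r_j=\Lambda^{U-j}\diam S,\qquad j\in\Z.
\]
A change of variables gives, for every measurable $g\ge0$,
\begin{equation}\label{eq:avg}
\Ex\sum_{j\in\Z}r_j\,g(r_j)=\frac1{\log\Lambda}\int_0^\infty g(r)\dif r.
\end{equation}

\subsection{Polyhedral measures}

The energy $\E$ is subadditive. So is
\[
\D(\tau):=\inf\{\E(\tau'):\ \tau'\text{ polyhedral},\ \nabla\cdot\tau'=\nabla\cdot\tau\}.
\]
The following reduction is classical.

\begin{lemma}\label{lem:reduce}
Let $\tau$ be a polyhedral measure whose divergence has at most $n$ atoms. If $\supp\tau$ contains a cycle, $\tau$ has a $0$-perturbation with smaller energy and without cycles. Moreover, finitely many $3$-perturbations, all of energy at most $\E(\tau)$, transform $\tau$ into a sum of at most $2n$ weighted segments.
\end{lemma}

\begin{proof}
Add $s$ times the unit flow along a cycle. The energy is concave in $s$ until some multiplicity vanishes. In one of the two directions such a value of $s$ is reached, and the energy there is smaller than $\E(\tau)$: this follows from strict concavity if $0<p<1$, and from the loss of an edge in the other cases. Repeating, we obtain a forest whose leaves are atoms. We then suppress, one at a time, the vertices of degree two of this abstract forest which are not atoms, replacing two edges by their chord. At most $2n$ edges remain.
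\end{proof}

Consequently the support of a $q$-stable flux $\sigma$ is a tree containing $S$, and the multiplicity of an edge is the mass of the sinks which it separates from $x_0$. Also, if $\tau$ is a polyhedral measure supported in $\supp\sigma$ and $\nabla\cdot\tau$ has at most $q/2$ atoms, then
\begin{equation}\label{eq:stab}
\E(\sigma)\le\E(\sigma-\tau)+\D(\tau).
\end{equation}

\subsection{Minimum spanning trees}

For a finite set $V$, let $\G_\rho(V)$ be the graph which joins the points of $V$ at distance at most $\rho$. For a finite set $Z\subset\R^d\sm S$, let $n_Z(\rho)+1$ be the number of components of $\G_\rho(S\cup Z)$. If $T$ is a minimum spanning tree of $S\cup Z$, Kruskal's algorithm shows that
\begin{equation}\label{eq:kruskal}
n_Z(\rho)=\#\{e\in T:|e|>\rho\},\qquad L(Z)=\int_0^\infty n_Z(\rho)\dif\rho.
\end{equation}
This formula was used in~\cite{CRT} to estimate spanning trees by local computations.

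Two edges of $T$ at a vertex form an angle of at least $\pi/3$, so the degrees of $T$ are at most $C$. For the same reason, the neighbors of a point in $\G_\rho$ lie in at most $C$ components of the rest of the graph. We use the following consequences freely.
\begin{itemize}
\item Inserting a point $x$ in $Z$ changes $n_Z(\rho)$ by an amount in $[-C,1]$, and does not increase it if $h(x)\le\rho$.
\item It changes $L(Z)$ by at most $Ch(x)$, since one can join $x$ to $t(x)$, or move the edges at $x$ to $t(x)$.
\end{itemize}

\begin{lemma}\label{lem:count}
Assume that the points of $Z\sm Z'$ have degree at least $3$ in $T$.
\begin{enumerate}[a)]
\item For all $\rho>0$ we have $n_Z(\rho)\le2(n_\emptyset(\rho)+\#Z')$.
\item If $Z'=\emptyset$, then $\sum_{v\in Z}h(v)\le L(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract the edges of length at most $\rho$. We get a tree with $n_Z(\rho)$ edges. At most $n_\emptyset(\rho)+1+\#Z'$ of its nodes contain a point of $S\cup Z'$, and the others have degree at least $3$. This gives \textit{a)}. For \textit{b)}, root $T$ at $x_0$ and choose a left and a right child of each $v\in Z$. From $v$ go once to the right, then to the left until a terminal is reached. These paths are edge-disjoint, and the one from $v$ has length at least $h(v)$.
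\end{proof}

\subsection{A locally connected graph}

The next construction is a variant of the greedy spanner of~\cite{ADDJS}; see also~\cite{AS}. We need its length to be close to that of the spanning tree, and not only comparable to it.

\begin{lemma}\label{lem:graph}
Let $V\subset\R^d$ be finite, with minimum spanning tree $T$. There is a graph $G$ on $V$ such that
\begin{enumerate}[a)]
\item any $x,y\in V$ are joined in $G$ by a path which stays within distance $\Lambda|x-y|$ of $x$ and whose edges have length at most $|x-y|$,
\item the degrees of $G$ are at most $C$,
\item $|G|\le(1+C/\Lambda)|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1. Construction.} Let $O_{xy}=\{z:|z-x|+|z-y|\le\Lambda|x-y|\}$. Examine the pairs $xy$ by nondecreasing length. Insert the edge $xy$ unless $x$ and $y$ are already joined by a path inside $O_{xy}$. This gives \textit{a)}.

Suppose that $xy$ is inserted before $xz$ and that their unit directions differ by at most $1/2$. Then $|y-z|\le|x-z|-|x-y|/2$. Hence $yz$ is examined before $xz$, and $O_{yz}\subset O_{xz}$. So $xz$ is not inserted, a contradiction. This gives \textit{b)}.

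The edges which join two different components at the time of their insertion form a minimum spanning tree. Call the other edges \emph{extra} and set $\ell(e)=\Lambda|e|/(32d^2)$. To obtain \textit{c)} it is enough to show that
\begin{equation}\label{eq:extra}
\sum_{e\text{ extra}}\ell(e)\le C|G|.
\end{equation}
We view graphs as one-dimensional complexes mapped into $\R^d$, so that accidental crossings create no connection. Let $G_e$ be the graph just before the insertion of $e$. We parametrize the half-spaces $\Pi=\{z:z\cdot v>s\}$ by $(v,s)\in\mathbf S^{d-1}\times\R$ and we ignore those whose boundary meets $V$. If $k(\Pi)$ is the number of edges of $G$ crossing $\partial\Pi$, then $\iint k\dif v\dif s\le C|G|$. We shall assign to each extra edge a set of half-spaces of measure at least $c\ell(e)$, in such a way that $\Pi$ is assigned to at most $3k(\Pi)$ edges. This proves~\eqref{eq:extra}.

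\smallskip
\textit{Step 2. The assignment.} Let $e=xy$ be extra, put the origin at $x$ and write $\ell=\ell(e)$, so that $|y|\le\ell/100$. Let $K_x,K_y$ be the components of $x,y$ in $G_e\cap\overline B_\ell(0)$. They are distinct, because $e$ is inserted. Both reach the sphere $\partial B_\ell(0)$, because $e$ is extra. Fix $P\in K_x$ on the sphere.

We say that $e$ is of the \emph{first kind} if $K_y$ has a point $P'$ on the sphere making an angle at most $2\pi/3$ with $P$. We then assign to $e$ the half-spaces with $v$ within $\pi/12$ of the bisector of $P$ and $P'$, and $\ell/100<s<\ell/4$. Since $\cos(5\pi/12)>1/4$, the hyperplane $\partial\Pi$ meets both $K_x$ and $K_y$.

Otherwise $e$ is of the \emph{second kind}. We assign to it the half-spaces with $v$ within $\pi/12$ of $P$ and $-\ell/4<s<-\ell/100$. Such a $\Pi$ contains $e$ and contains no point of $K_y$ on the sphere. Hence the component of $y$ in $G_e\cap\Pi$ lies in $K_y$ and does not contain $x$.

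\smallskip
\textit{Step 3. Edges of the second kind.} Fix $\Pi$. For the current graph $G'$, let $\chi\ge0$ be the number of components of $G'\cap\Pi$ minus the number of components of $G'$ contained in $\Pi$. Initially $\chi=0$. An edge crossing $\partial\Pi$ increases $\chi$ by at most one. An edge outside $\Pi$ does not change it. An edge inside $\Pi$ does not increase it: if the second number drops, it drops by one, and so does the first. Finally, an edge of the second kind to which $\Pi$ is assigned decreases $\chi$ by one. So there are at most $k(\Pi)$ such edges.

\smallskip
\textit{Step 4. Edges of the first kind.} Fix $\Pi$. Let $w(e)$ be the power of two in $[4d\ell(e),8d\ell(e))$. Translate the dyadic grid by a uniform random vector, modulo the largest $w(e)$. At the time of $e$, call two of the $k(\Pi)$ points of $G\cap\partial\Pi$ equivalent if they are equal, or connected in the current graph inside one dyadic cube of side $w(e)$. This relation becomes coarser as time increases.

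Let $e=xy$ be of the first kind, with $\Pi$ assigned to it. With probability at least $1/2$, the ball $\overline B_{\ell(e)}(x)$ lies in one cube of side $w(e)$. This cube is contained in $O_{xy}$, so $K_x$ and $K_y$ are not connected inside it in $G_e$. The insertion of $e$ then merges two classes. As there are at most $k(\Pi)$ mergers, there are at most $2k(\Pi)$ such edges.
\end{proof}

\section{Local Result for Steiner Trees}\label{sec:local}

Let $Z^*$ be a set of minimal cardinality with $L(Z^*)=L_*$. Its points have degree at least $3$ in a minimum spanning tree. Let $G^*$ be the graph of Lemma~\ref{lem:graph} on $S\cup Z^*$, and set
\[
n^*(r)=\#\{e\in G^*:|e|>r\},\qquad
\omega(r)=n_\emptyset(r)+n^*(r)+\#\{v\in Z^*:h(v)>r/2\}.
\]
By Lemmas~\ref{lem:count} and~\ref{lem:graph} and the classical bound $L(\emptyset)\le2L_*$,
\begin{equation}\label{eq:omega}
\int_0^\infty n^*\le\Big(1+\frac C\Lambda\Big)L_*,\qquad\int_0^\infty\omega\le CL_*.
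\end{equation}
A terminal is \emph{exposed at scale $a$} if some terminal within distance $5\Lambda a$ of it lies in a different component of $\G_a(S)$.

The next proposition compares any set $Z$ with $G^*$ between the scales $a$ and $b=\Lambda a$. Its error terms come only from the two end scales, which is what makes them summable.

\begin{proposition}\label{prop:local}
Let $a>0$ and $b=\Lambda a$. Let $Z=W\cup A\cup A'$ be a partition of a finite subset of $\R^d\sm S$, with $h\le b$ on $A$ and $h\le a$ on $A'$. For each $v\in Z^*$ with $a<h(v)\le b/2$, let $\pi(v)$ be a point with $|\pi(v)-v|\le a$. Then there is a finite family of finite sets $Z_Q\subset\R^d\sm S$ such that, with $I_Q=Z\sd Z_Q$,
\begin{enumerate}[a)]
\item each point of $I_Q$ belongs to $A$, or is a point $\pi(v)$ with $v$ within distance $5\Lambda b$ of a terminal exposed at scale $a$,
\item $\diam I_Q\le C\Lambda^3a$, each point lies in at most $C$ sets $I_Q$, and $\sum_Q\#I_Q\le\#A+C\omega(a)$,
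\item setting $g_Q=\min\{(L(Z)-L(Z_Q))^+,\Lambda^{3d+2}a\}$, we have
\begin{equation}\label{eq:local}
\int_{3a}^{3b}n_Z\le\Big(1+\frac C\Lambda\Big)\int_a^b n^*+\sum_Qg_Q+Ca\big(\omega(a)+\#A\big)+Cb\big(\omega(b)+\#W\big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1. The competitors.} Extend $\pi$ to $S\cup Z^*$ by $\pi(v)=t(v)$ if $h(v)\le a$ and $\pi(v)=v$ if $h(v)>b/2$. Thus $|\pi(v)-v|\le a$ in all cases. Let $T$ be a minimum spanning tree of $S\cup Z$. Take a grid of cubes $Q$ of side $\Lambda^2b$, translated uniformly at random.

Let $E_Q$ be the set of edges of $T$ of length at most $3b$ with both ends in $Q\sm W$. If $uv\in E_Q$, then $|t(u)-t(v)|\le5b$. Whenever $t(u)$ and $t(v)$ lie in different components of $\G_a(S)$, join them by the path of $G^*$ given by Lemma~\ref{lem:graph}~\textit{a)}. This path stays within $5\Lambda b$ of the exposed terminal $t(u)$, hence within $6\Lambda b$ of $Q$. Let $\Gamma_Q$ be the union of these paths. With $v$ ranging over its vertices, put
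\[
Y_Q=\{\pi(v):a<h(v)\le b/2\},\qquad Y'_Q=\{v:h(v)>b/2\},
\]
and define
\[
Z_Q=\big(Z\sm(A\cap Q)\big)\cup Y_Q.
\]
Only the cubes which meet $S\cup Z$ matter. We have $0<h\le b$ on $Y_Q$, and
\begin{equation}\label{eq:Y}
\sum_Q\#Y_Q\le C\omega(a),\qquad\sum_Q\#Y'_Q\le C\omega(b).
\end{equation}
Items \textit{a)} and \textit{b)} follow, for every translation of the grid.

Among the edges of $T$ with an end in $A\cap Q$, let $l_Q$ be the number of those longer than $b$, and $k_Q$ the number of those of length at most $3b$ which are not in $E_Q$. Define $\psi$ on $S\cup Z$ by $\psi(v)=t(v)$ on $A\cap Q$ and $\psi(v)=v$ elsewhere.

\smallskip
\textit{Step 2. Intermediate scales.} We claim that for $3a\le\rho\le3b$,
\begin{equation}\label{eq:mid}
n_{Z_Q}(\rho)-n_Z(\rho)\le\#\{e\in\Gamma_Q:|e|>\rho-2a\}-\#\{e\in E_Q:|e|>\rho\}+C\#Y'_Q+k_Q.
\end{equation}
Let $F$ be the forest on $S\cup Z$ made of $E_Q$ and of the edges of $T$ of length at most $\rho$ with no end in $A\cap Q$. Counting edges, we see that $F$ has at most
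\[
n_Z(\rho)+1-\#\{e\in E_Q:|e|>\rho\}+k_Q
\]
components. Let $F'$ be the graph $\G_\rho(S\cup Z_Q\cup Y'_Q)$, to which we add the edge $\pi(u)\pi(v)$ for each edge $uv$ of $\Gamma_Q$ longer than $\rho-2a$. It has at least
\[
n_{Z_Q}(\rho)+1-C\#Y'_Q-\#\{e\in\Gamma_Q:|e|>\rho-2a\}
\]
components. It remains to show that $F'$ has no more components than $F$.

For every edge $uv$ of $\Gamma_Q$, the points $\pi(u)$ and $\pi(v)$ are equal or adjacent in $F'$. Hence every point of $Y_Q\cup Y'_Q$ is connected in $F'$ to a terminal, and every component of $F'$ meets the image of $\psi$. Moreover, for every $uv\in E_Q$ the terminals $t(u)$ and $t(v)$ are connected in $F'$. An end $u$ of such an edge lies in $S$, in $A\cap Q$ or in $A'$, so $\psi(u)$ is equal or adjacent to $t(u)$. Therefore $\psi(u)$ and $\psi(v)$ are connected in $F'$. The other edges of $F$ are edges of $F'$. So $\psi$ induces a surjection from the components of $F$ to those of $F'$, and~\eqref{eq:mid} follows.

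\smallskip
\textit{Step 3. Small and large scales.} For $\rho<3a$ we use
\[
n_{Z_Q}(\rho)-n_Z(\rho)\le C\big(\#(A\cap Q)+\#Y_Q\big).
\]
Let $\rho>3b$. Inserting $Y_Q$ does not increase the number of components. The map $\psi$ moves only the points of $A\cap Q$, each by at most $b$. So $n_{Z_Q}(\rho)-n_Z(\rho)$ is at most the number of edges of $T$ with an end in $A\cap Q$ and length in $(\rho-2b,\rho]$. The integral of this number over $\rho>3b$ is at most $2b\,l_Q$.

By~\eqref{eq:kruskal} and Steps 2 and 3, we get $L(Z_Q)-L(Z)\le\mu_Q-\lambda_Q$, where
\begin{align*}
\lambda_Q&=\int_{3a}^{3b}\#\{e\in E_Q:|e|>\rho\}\dif\rho,\\
\mu_Q&=\int_{a}^{3b}\#\{e\in\Gamma_Q:|e|>\rho\}\dif\rho+Ca\big(\#(A\cap Q)+\#Y_Q\big)+Cb\big(\#Y'_Q+k_Q+l_Q\big).
\end{align*}
At most $C\Lambda^{3d}$ components of $\G_{3a}(S\cup Z)$ have a vertex in $Q$, and the edges of $E_Q$ longer than $3a$ form a forest on them. Hence $\lambda_Q\le C\Lambda^{3d}b\le\Lambda^{3d+2}a$. Since $\mu_Q\ge0$, we conclude that
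\begin{equation}\label{eq:box}
\lambda_Q-\mu_Q\le g_Q.
\end{equation}

\smallskip
\textit{Step 4. Average over the grid.} An edge of length at most $3b$ has its ends in different cubes with probability at most $C\Lambda^{-2}$. At most $C\#W$ edges of $T$ have an end in $W$. Therefore
\begin{gather*}
\Ex\sum_Q\lambda_Q\ge\int_{3a}^{3b}n_Z-Cb\big(n_Z(b)+\#W+\Lambda^{-2}n_Z(a)\big),\\
\Ex\sum_Qk_Q\le C\big(\#W+\Lambda^{-2}\#A\big),\qquad\sum_Ql_Q\le2n_Z(b).
\end{gather*}
The expected number of cubes within $6\Lambda b$ of a given point is at most $1+C/\Lambda$. Hence
\[
\Ex\sum_Q\int_a^{3b}\#\{e\in\Gamma_Q:|e|>\rho\}\dif\rho\le\Big(1+\frac C\Lambda\Big)\int_a^bn^*+Cb\,n^*(b).
\]
Finally $n_Z(b)\le n_\emptyset(b)+\#W$, $n_Z(a)\le n_\emptyset(a)+\#A+\#W$ and $b\Lambda^{-2}\le a$. Choose a grid for which $\sum_Q(\lambda_Q-\mu_Q)$ is at least its mean. Then~\eqref{eq:Y} and~\eqref{eq:box} give~\eqref{eq:local}.
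\end{proof}

\section{Power Costs}\label{sec:power}

\subsection{The Steiner problem}

We first prove a version of Theorem~\ref{thm:power} in terms of exchanges of Steiner points.

\begin{theorem}\label{thm:points}
Let $q\ge q_0(d)$. Let $Z\subset\R^d\sm S$ be a finite set whose points have degree at least $3$ in a minimum spanning tree of $S\cup Z$. Assume that $L(Z)\le L(Z')$ whenever $\#(Z\sd Z')\le q$. Then $L(Z)\le(1+C/\log q)L_*$.
\end{theorem}

\begin{proof}
Let $\Lambda^{3d+2}=q$ and $\zeta(r)=\#\{v\in Z:h(v)>r\}$. By Lemma~\ref{lem:count}, $\int_0^\infty\zeta\le L(Z)$. For $j\in\Z$ apply Proposition~\ref{prop:local} with $a=r_j$, $b=r_{j-1}$, $\pi(v)=v$ and
\[
W=Z\cap\{h>b\},\qquad A=Z\cap\{a<h\le b\},\qquad A'=Z\cap\{h\le a\}.
\]
If $\#I_Q\le q$, then $g_Q=0$. Otherwise $g_Q\le qa\le a\,\#I_Q$. Hence $\sum_Qg_Q\le Ca(\zeta(a)+\omega(a))$. Summing~\eqref{eq:local} over $j$ and using~\eqref{eq:kruskal} and~\eqref{eq:omega}, we find
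\[
L(Z)\le\Big(1+\frac C\Lambda\Big)L_*+C\sum_{j\in\Z}r_j\big(\omega(r_j)+\zeta(r_j)\big).
\]
By~\eqref{eq:avg}, the last sum has mean at most $C(L_*+L(Z))/\log\Lambda$. For $q$ large the term in $L(Z)$ is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power} for $p=0$]
Every connected union of finitely many segments which contains $S$ carries a flux. Let $\sigma$ be $q$-stable and let $T=\supp\sigma$. Outside $S$, the tree $T$ has no leaf, and it has no corner, since a corner could be cut with one segment. Let $Z$ be the set of its branch points outside $S$. No exchange of one edge shortens $T$, so $T$ is a minimum spanning tree of $S\cup Z$.

When a point is inserted, some new minimum spanning tree uses only old edges and edges at this point. When a point is deleted, the remaining edges extend to a minimum spanning tree. In both cases there are at most $C$ new edges. Hence $L(Z)\le L(Z')$ whenever $\#(Z\sd Z')\le q/C$, and Theorem~\ref{thm:points} applies.
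\end{proof}

\subsection{Branched transport}\label{sec:gilbert}

\begin{proof}[Proof of Theorem~\ref{thm:power} for $0<p<1$]
Let $q=4\Lambda^{6d+1}$. Let $\sigma$ be $q$-stable and let $\sigma^*$ be any flux without cycles. By Lemma~\ref{lem:reduce} it is enough to compare these two. The constructions of Steps 1--3 apply to both, and we mark with a star the objects attached to $\sigma^*$.

\smallskip
\textit{Step 1. A Hardy-type inequality.} Root the tree $T=\supp\sigma$ at $x_0$. For a sink $x$ of mass $m_x$, let $\gamma_x:[0,\infty)\to T$ be the path from $x$ to $x_0$, parametrized by arc length and constant after its arrival. For an interval $J$ and a point $y$ inside an edge, let $\theta_J(y)$ be the total mass of the sinks $x$ such that $y\in\gamma_x(J)$.

Say that an edge has order $i$ if $2^{i-1}<\theta\le2^i$ on it. At most one child of an edge has the same order as that edge. Hence the edges are partitioned into maximal descending paths of constant order, which we call \emph{branches}. For a branch $B$ of order $i$, let $T_B$ be the union of its first edge and of all the edges below it, and set
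\[
\theta_B=2^i,\qquad s_B=\frac1{\theta_B}\int_{T_B}\theta\dif\Hone,\qquad w_B=\theta_B^p\,s_B.
\]
Note that $\Hone(B)\le2s_B$. The branches $B$ with $y\in T_B$ have distinct orders and satisfy $\theta_B\ge\theta(y)$. Since $p<1$,
\begin{equation}\label{eq:hardy}
\sum_Bw_B=\int_T\theta(y)\sum_{B:\,y\in T_B}\theta_B^{p-1}\dif\Hone(y)\le C\E(\sigma).
\end{equation}
We have $\int_B\theta_{[0,r]}\le r\theta_B$. We also have $r\theta_{[r,\infty)}(y)\le\int_{T_B}\theta=\theta_Bs_B$ for $y\in B$. With H\"older's inequality, these two bounds give
\begin{equation}\label{eq:tails}
\int_B\theta_{[0,r]}^p\le Cw_B\Big(\frac r{s_B}\Big)^p,\qquad
\int_B\theta_{[r,\infty)}^p\le Cw_B\Big(\frac{s_B}r\Big)^p.
\end{equation}
Put $u_B=\sum_j\min\{r_j/s_B,s_B/r_j\}^p$. Since $p>0$, \eqref{eq:avg} gives $\Ex\,u_B\le C/\log\Lambda$.

\smallskip
\textit{Step 2. Two decompositions of the flux.} Let $J_j=(r_j,r_{j-1}]$. For each $j$, take a grid of cubes of side $\Lambda r_{j-1}$, translated uniformly at random. We use the same scales and grids for $\sigma$ and $\sigma^*$. A \emph{class} is a pair $\kappa=(j,Q)$, with $Q$ a cube of the $j$-th grid. Let $\sigma_\kappa$ be the sum over the sinks $x\in Q$ of the arcs $\gamma_x(J_j)$, oriented towards $x$, with multiplicity $m_x$. Its multiplicity $\theta_\kappa$ satisfies $\sum_\kappa\theta_\kappa=\theta$.

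Give to each branch $B$ the class $\kappa(B)=(j,Q)$ such that $s_B\in J_j$ and $Q$ contains the top of $B$. Let $\tau_\kappa$ be the restriction of $\sigma$ to the branches of class $\kappa$, so that $\sum_\kappa\E(\tau_\kappa)=\E(\sigma)$. By subadditivity,
\[
\sum_\kappa\E(\sigma_\kappa-\tau_\kappa)\le2\sum_B\sum_{\kappa\ne\kappa(B)}\int_B\theta_\kappa^p.
\]
Fix $B$, of class $(j,Q)$. At a given point, at most $2^d$ classes with a given first index have $\theta_\kappa\neq0$. By~\eqref{eq:tails}, the classes with first index different from $j$ contribute at most $Cw_Bu_B$. The classes $(j,Q')$ with $Q'\ne Q$ contribute at most $Cw_B$. They contribute nothing unless the top of $B$ is within $3r_{j-1}$ of $\partial Q$, an event of probability at most $C/\Lambda$. With~\eqref{eq:hardy} we obtain
\begin{equation}\label{eq:two}
\Ex\sum_\kappa\E(\sigma_\kappa-\tau_\kappa)\le\frac{C}{\log\Lambda}\,\E(\sigma).
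\end{equation}

\smallskip
\textit{Step 3. Connecting the two trees.} Let $e(r)=\int_T\theta_{[r,3r]}^p$. Consider a grid of cubes $Q$ of side at least $r$. We claim that the masses $m_x$ can be moved from $\gamma_x(r)$ to $\gamma_x^*(r)$, with a separate polyhedral measure for the sinks of each cube, at a total cost at most $C(e(r)+e^*(r))$.

Call a sink $x$ \emph{far} in $T$ if its distance to $x_0$ along $T$ is at least $2r$. In that case let $P(x)$ be the point of $\gamma_x([2r,3r))$ whose distance to $x_0$ along $T$ is a multiple of $r$. Otherwise let $P(x)=x_0$. Moving the masses along $T$ from $\gamma_x(r)$ to $P(x)$ costs at most $Ce(r)$, because each point of $T$ is used by at most $C$ cubes.

Let $\mu_P$ be the total mass of the far sinks with $P(x)=P$, and let $T_P$ be the set of points below $P$ at distance less than $r$ along $T$. For almost every $s\in(0,r)$, the sum of $\theta_{[r,3r]}$ over the points of $T_P$ at distance $s$ from $P$ is at least $\mu_P$. The sets $T_P$ are essentially disjoint, so
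\[
\sum_Pr\mu_P^p\le e(r).
\]
Let $o(x)$ be a point of $r\Z^d$ nearest to $x$ if $x$ is far in both trees, and $o(x)=x_0$ otherwise. In both cases $|o(x)-x|\le Cr$. Move the masses along straight segments from $P(x)$ to $o(x)$. Only the sinks which are far in $T$ move, and to each $P$ there correspond at most $C$ pairs $(Q,o(x))$. So this costs at most $Ce(r)$. The same moves for $T^*$, reversed, complete the proof of the claim.

For each $j$ we apply the claim to the $j$-th grid, with $r=r_j$ and with $r=r_{j-1}$. By~\eqref{eq:tails} we have $\sum_je(r_j)\le C\sum_Bw_Bu_B$. Hence
\begin{equation}\label{eq:conn}
\Ex\sum_\kappa\D(\sigma_\kappa-\sigma_\kappa^*)\le\frac C{\log\Lambda}\big(\E(\sigma)+\E(\sigma^*)\big).
\end{equation}
Now $\D(\tau_\kappa)\le\E(\tau_\kappa-\sigma_\kappa)+\D(\sigma_\kappa-\sigma_\kappa^*)+\E(\sigma_\kappa^*-\tau_\kappa^*)+\E(\tau_\kappa^*)$. By~\eqref{eq:two} and~\eqref{eq:conn}, we can fix the scales and the grids so that
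\begin{equation}\label{eq:sumD}
\sum_\kappa\D(\tau_\kappa)\le\E(\sigma^*)+\frac C{\log\Lambda}\big(\E(\sigma)+\E(\sigma^*)\big).
\end{equation}

\smallskip
\textit{Step 4. Each class is close to a measure with few atoms.} Fix $\kappa=(j,Q)$ and let $\ell=r_{j+1}$. Cut each branch $B$ of class $\kappa$ into \emph{pieces} of length $\ell$ and a shorter remainder. Give to each piece the orientation of $\sigma$ and the least multiplicity of $\sigma$ on it. Let $\tau'_\kappa$ be the sum of these weighted pieces. As $\theta$ is monotone on $B$, its oscillations on the pieces add up to at most $\theta_B$. So the energy of $\tau_\kappa-\tau_\kappa'$ on $B$ is at most
\begin{equation}\label{eq:rem}
\ell\theta_B^p+\ell\Big(\frac{\Hone(B)}\ell\Big)^{1-p}\theta_B^p\le Cw_B\Big(\frac\ell{s_B}\Big)^p\le C\Lambda^{-p}w_B.
\end{equation}

We claim that at most $C\Lambda^{6d}$ pieces have a given value $\vartheta$ of $\theta_B$. Choose $\eps>0$ and an integer $k$, depending only on $p$, with
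\[
2\eps+k^{p-1}<2^{-p}(1-2^{-p}).
\]
All the pieces lie in a cube of side $2\Lambda^3\ell$. If there are too many, then $k$ of them have their initial points within $\eps\ell$ of each other, and their final points too. Let $\tau$ be their sum. Subtracting $\tau$ from $\sigma$ at least halves the multiplicity on these pieces, so
\[
\E(\sigma)-\E(\sigma-\tau)\ge k\ell\,(1-2^{-p})(\vartheta/2)^p.
\]
Sending the $k$ masses through one common segment gives $\D(\tau)\le2k\eps\ell\vartheta^p+\ell(k\vartheta)^p$. This contradicts~\eqref{eq:stab} and proves the claim.

Let $\bar\vartheta$ be the largest value of $\theta_B$ among the pieces, if there are any. Let $\tau''_\kappa$ be the sum of the pieces with $\theta_B^p\ge\Lambda^{-6d-1}\bar\vartheta^p$. Their number is at most $C\Lambda^{6d}\log\Lambda\le q/4$. The other pieces have total energy at most $C\Lambda^{-1}\ell\bar\vartheta^p\le C\Lambda^{-1}\E(\tau_\kappa)$. With~\eqref{eq:rem} and~\eqref{eq:hardy}, we get
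\begin{equation}\label{eq:few}
\sum_\kappa\E(\tau_\kappa-\tau''_\kappa)\le C\Lambda^{-p}\E(\sigma).
\end{equation}

\smallskip
\textit{Step 5. Conclusion.} Apply~\eqref{eq:stab} to $\tau_\kappa''$. Since $\E(\sigma-\tau_\kappa)=\E(\sigma)-\E(\tau_\kappa)$, we obtain
\[
\E(\tau_\kappa)\le\D(\tau_\kappa)+2\E(\tau_\kappa-\tau_\kappa'').
\]
Summing over $\kappa$ and using~\eqref{eq:sumD} and~\eqref{eq:few} gives $\E(\sigma)\le\E(\sigma^*)+C(\E(\sigma)+\E(\sigma^*))/\log\Lambda$. The theorem follows.
\end{proof}

\section{The Affine Cost}\label{sec:affine}

In this section $\E(\sigma)=\Hone(\supp\sigma)+\alpha|\sigma|(\R^d)$.

\subsection{Unit masses}

\begin{proof}[Proof of Theorem~\ref{thm:affine}~a)]
Let $x_0=0$. Fix an integer $K$ and $\eta\in(0,1)$. Let $\sigma$ be $q$-stable, with $q$ large in terms of $d,\alpha,K,\eta$. Let $d_T(x)$ be the distance from $x$ to $0$ along the tree $T=\supp\sigma$.

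Call an edge \emph{light} if $\theta\le K$ on it. The other edges have total length at most $\E(\sigma)/(\alpha K)$. Partition the sinks into \emph{families} as follows. The sinks below a topmost light edge form a family $A$, and $T_A$ is the union of that edge and of the edges below it. Each remaining sink is a family by itself, with $T_A=\emptyset$. A family has at most $K$ sinks. Set
\[
\rho_A=\max_{x\in A}|x|,\qquad e_A=\Hone(T_A)+\alpha\sum_{x\in A}(d_T(x)-|x|).
\]
For a set $\mathcal A$ of families, let $\sigma_{\mathcal A}$ be the part of $\sigma$ which serves their sinks, and $D_{\mathcal A}$ the sum of $|x|$ over these sinks. Subtracting $\sigma_{\mathcal A}$ from $\sigma$ saves at least $\alpha D_{\mathcal A}+\sum_{A\in\mathcal A}e_A$. So if $K\#\mathcal A+1\le q/2$, then~\eqref{eq:stab} gives
\begin{equation}\label{eq:fam}
\sum_{A\in\mathcal A}e_A\le\D(\sigma_{\mathcal A})-\alpha D_{\mathcal A}.
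\end{equation}
Serving a single family by straight segments, we find $e_A\le K\rho_A$.

Call $A$ \emph{bad} if $e_A>\eta\rho_A$. We claim that for every $r>0$, at most $n_0=n_0(d,\alpha,K,\eta)$ bad families have $r<\rho_A\le2r$. Partition $\overline B_{2r}(0)$ into a bounded number of cells of diameter at most $\eps r$, where $\eps=\eta/(2K(1+2\alpha))$, and fix an integer $k>4K/\eta$. If there are too many bad families, a set $\mathcal A$ of $k$ of them occupy the same cells. Join the source to one of their sinks in each of these cells, and join this sink to the others in the cell. This gives
\[
\D(\sigma_{\mathcal A})-\alpha D_{\mathcal A}\le2Kr+kK(1+2\alpha)\eps r<k\eta r,
\]
which contradicts~\eqref{eq:fam}.

Let $\rho=\max_i|x_i|$ and $D=\sum_i|x_i|$. Let now $\mathcal A$ be the set of bad families with $\rho_A>\eta\rho/(Kn_0)$, and $\mathcal B$ the set of all the other families. By the claim, $\#\mathcal A$ is bounded in terms of $d,\alpha,K,\eta$, and $\sum_{A\in\mathcal B}e_A\le\eta D+2\eta\rho\le3\eta D$. By~\eqref{eq:stab},
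\[
\E(\sigma)\le\D(\sigma_{\mathcal A})+\E(\sigma_{\mathcal B})\le\D(\sigma_{\mathcal A})+\alpha D_{\mathcal B}+3\eta D+\frac{\E(\sigma)}{\alpha K}.
\]
Splitting any flux without cycles according to the sinks which it serves, we see that $\E_*\ge\D(\sigma_{\mathcal A})+\alpha D_{\mathcal B}$ and $\E_*\ge\alpha D$. Hence $(1-\frac1{\alpha K})\E(\sigma)\le(1+\frac{3\eta}\alpha)\E_*$. We conclude by taking $K$ large and $\eta$ small.
\end{proof}

\subsection{A counterexample with unequal masses}

We use two known semicontinuity results. In both, $O$ is an open set.
\begin{itemize}
\item If compact connected sets $K_i\subset\R^2$ converge to $K$ in the Hausdorff distance, then $\Hone(K\cap O)\le\liminf\Hone(K_i\cap O)$. This is Go\l{}ab's theorem, see~\cite{DMT}.
\item For $f=1$ and for $f=1+\alpha\theta$, the functional $\int_{M\cap O}f(\theta)\dif\Hone$ is lower semicontinuous under flat convergence of rectifiable currents~\cite{CDMS}.
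\end{itemize}
In the example, a heavy mass goes the long way round a circle. The short way becomes profitable only when very many small detours are bypassed at once.

\begin{proof}[Proof of Theorem~\ref{thm:affine}~b)]
After scaling the masses we may assume $\alpha=1$. We may also assume $q\ge3$.

\smallskip
\textit{Step 1. The terminals.} Let $m=10^{-3}$, $x_0=(1,0)$ and $x_1=(0,1)$. Divide the first quadrant into $n$ equal closed sectors $\Sigma_i$, and let $R=\{x:\big||x|-1\big|\le2/n\}$. A segment meets at most $C\sqrt n$ of the sets $\Sigma_i\cap R$. Fix $n$ so large that any $q$ segments meet at most $n/4$ of them.

In each sector, remove from the unit circle a central arc of length $m/n$. Join its two ends by a simple arc of length $100/n$ which, apart from its ends, lies in the interior of $\Sigma_i\cap\{1\le|x|\le1+1/n\}$. We obtain a Jordan curve $\Gamma$ of length at most $107$. By compactness there is $\eps\in(0,m/n)$ with the following property: a path in $\Sigma_i$ which joins the two sides of $\Sigma_i$ and stays within $2\eps$ of $\Gamma$ has length at least $50/n$. Let $V$ be the closed $\eps$-neighborhood of $\Gamma$, and
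\[
E_0=\Hone(\Gamma)+\frac{3\pi}2m+\frac\eps8.
\]

The source is $x_0$ and the sink $x_1$ has mass $m$. The other sinks have total mass $\eta$. They lie on $\Gamma$, include the ends of the removed arcs, and cut $\Gamma$ into arcs of length at most $\eta$. For $\eta$ small, the following three statements hold.
\begin{enumerate}[(i)]
\item Every compact connected set $K\supset S$ of length at most $110$ satisfies $\Hone(K\cap V)\ge\Hone(\Gamma)-\eps/8$. This follows from Go\l{}ab's theorem.
\item Some flux supported in $V$ has energy at most $E_0$. Use the inscribed polygon, and send the mass $m$ through the other three quadrants.
\item $\E_*\le\Hone(\Gamma)+m+\frac\pi2m+\frac\eps8\le E_0-2m$. Add the chords of the removed arcs, and send the mass $m$ through the first quadrant.
\end{enumerate}
Let $\mathcal C$ be the set of fluxes $\sigma$ with $\E(\sigma)\le E_0$ and $\Hone(\supp\sigma\sm V)\le\eps$. It is not empty, by (ii).

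\smallskip
\textit{Step 2. The set $\mathcal C$ is a trap.} Let $\sigma\in\mathcal C$ and let $\sigma'$ be a $q$-perturbation of $\sigma$ with $\E(\sigma')\le E_0$. We claim that $\sigma'\in\mathcal C$ and $\E(\sigma')\ge E_0-\eps$.

Put $l=\Hone(\supp\sigma'\sm V)$. One component of $\supp\sigma'$ contains $S$. Let $\gamma$ be a shortest path in it from $x_0$ to $x_1$. Testing~\eqref{eq:div} with the intrinsic distance to $x_0$ gives $|\sigma'|(\R^2)\ge m\Hone(\gamma)$. By (i),
\begin{equation}\label{eq:trap}
E_0\ge\E(\sigma')\ge\Hone(\Gamma)-\frac\eps8+l+m\Hone(\gamma).
\end{equation}
Thus $l\le5m$ and $\Hone(\gamma)\le5$, and $\gamma\subset\{|x|\ge1/2\}$. Along $\gamma$ the polar angle sweeps either $[0,\pi/2]$ or $[-3\pi/2,0]$.

In the first case $\gamma$ contains non-overlapping paths $\gamma_i$ which cross the sectors $\Sigma_i$, each of length at least $1/(2n)$. If $\gamma_i\not\subset R$, then $\gamma_i$ either avoids $V$ or joins $V$ to the complement of $R$. So it has length at least $1/(2n)$ outside $V$, and this happens for at most $10mn$ indices. Hence for at least $n/2$ indices, $\gamma_i$ lies in $R$ and avoids the $q$ new segments. Such a $\gamma_i$ lies in $\supp\sigma$, so it stays within $2\eps$ of $\Gamma$ and has length at least $50/n$. This gives $\Hone(\gamma)\ge25$, which is impossible.

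We are therefore in the second case. As $|x|\ge1-\eps$ on $V$,
\[
\frac{3\pi}2\le\int_\gamma\frac{\dif\Hone}{|x|}\le\frac{\Hone(\gamma\cap V)}{1-\eps}+2\Hone(\gamma\sm V),
\]
whence $\Hone(\gamma)\ge\frac{3\pi}2-5\eps-l$. Inserting this in~\eqref{eq:trap} gives
\[
E_0\ge\E(\sigma')\ge E_0-\frac\eps4-5m\eps+(1-m)l.
\]
So $l\le\eps$ and $\E(\sigma')\ge E_0-\eps$, as claimed.

\smallskip
\textit{Step 3. Conclusion.} By Lemma~\ref{lem:reduce} and Step 2, $\E$ has a minimizing sequence in $\mathcal C$ whose terms are sums of at most $2(N+1)$ weighted segments, with bounded ends and weights. Along a subsequence the ends and the weights converge. By semicontinuity, the limit $\sigma$ belongs to $\mathcal C$ and minimizes $\E$ there. By Step 2, $\sigma$ is $q$-stable and $\E(\sigma)\ge E_0-\eps$. With (iii) we get $\E(\sigma)\ge\E_*+m$, and $\E_*\le108$.
\end{proof}

\section{Annealing}\label{sec:anneal}

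\subsection{The algorithm}

The parameters are the cooling ratio $\Lambda$, a number $\beta\ge1$ and an integer $K\ge1$. At stage $j\ge1$ the temperature is $r_j/\beta$. Let $X_j^0$ be the set of points of the grid $(r_j/\sqrt d)\Z^d$ which are within distance $r_{j-1}$ of $S$ and within distance $6\Lambda r_{j-1}$ of a terminal exposed at scale $r_j$. This set is empty for $j$ large. The points selected in earlier stages are kept.

\begin{algorithm}[h]
\caption{Annealing of Steiner points}\label{alg}
\begin{algorithmic}
\State Draw $U$ uniformly in $[0,1]$; set $r_j=\Lambda^{U-j}\diam S$ and $Z_0=\emptyset$
\For{$j=1,2,\dots$, up to the last index with $X_j^0\ne\emptyset$}
\State Set $X_j=X_j^0\sm(S\cup Z_{j-1})$ and $H_j(A)=L(Z_{j-1}\cup A)+r_j\,\#A$ for $A\subset X_j$
\State Draw $s$ uniformly in $\{0,\dots,K\#X_j-1\}$ (take $s=0$ if $X_j=\emptyset$); set $A=\emptyset$
\For{$s$ steps}
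\State Draw $x$ uniformly in $X_j$ and set $D=H_j(A\sd\{x\})-H_j(A)$
\State Replace $A$ by $A\sd\{x\}$ with probability $1/(1+e^{\beta D/r_j})$
\EndFor
\State Set $Z_j=Z_{j-1}\cup A$
\EndFor
\State \Return the last set $Z_j$
\end{algorithmic}
\end{algorithm}

\subsection{Convergence}

The chain is not run long enough to approach equilibrium. We only need it to be close to equilibrium with respect to moves of bounded size. This follows from the dissipation of entropy, as in the theory of locally stationary distributions of~\cite{LMRRW}.

\begin{lemma}\label{lem:heat}
Let $X$ be a set of $M\ge1$ points and let $B\ge1$. Let $H$ be a function on the subsets of $X$ with $|H(A\sd\{x\})-H(A)|\le B$ for all $A$ and $x$. Let $\mathcal I$ be a family of nonempty subsets of $X$ with at most $k$ elements, such that each point lies in at most $2^k$ of them. Run the heat-bath chain for the measure $\mu\propto e^{-\beta H}$, from any state, for a number of steps uniform in $\{0,\dots,KM-1\}$. Let $A$ be the final state. Then
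\[
\Ex\,\#\Big\{I\in\mathcal I:H(A\sd I)\le H(A)-\frac12\Big\}\le2^kM\Big(e^{-\beta/2}+4e^{kB\beta}\sqrt{B\beta/K}\Big).
\]
\end{lemma}

\begin{proof}
Let $P_x$ be the update at $x$, let $\nu_s$ be the law after $s$ steps, and let $\mathrm{Ent}$ denote relative entropy. The chain rule gives $\mathrm{Ent}(\nu_s|\mu)=\mathrm{Ent}(\nu_s|\nu_sP_x)+\mathrm{Ent}(\nu_sP_x|\mu)$. By convexity and Pinsker's inequality,
\[
\mathrm{Ent}(\nu_{s+1}|\mu)\le\mathrm{Ent}(\nu_s|\mu)-\frac1{2M}\sum_x\|\nu_s-\nu_sP_x\|_1^2.
\]
Moreover $\mathrm{Ent}(\nu_0|\mu)\le M\log2+B\beta M\le2B\beta M$. Let $\nu$ be the average of $\nu_0,\dots,\nu_{KM-1}$, which is the law of the final state, and let $\eps_x=\|\nu-\nu P_x\|_1$. Summing over $s$ and using the Cauchy--Schwarz inequality, we obtain
\[
\sum_x\eps_x\le2M\sqrt{B\beta/K}.
\]
With $D=H(A\sd\{x\})-H(A)$, we have
\[
(\nu-\nu P_x)(A)=\frac{\nu(A)-e^{\beta D}\nu(A\sd\{x\})}{1+e^{\beta D}}.
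\]
Flipping the points of $I\in\mathcal I$ one after the other, we deduce
\[
\sum_A\big|\nu(A)-e^{\beta(H(A\sd I)-H(A))}\nu(A\sd I)\big|\le2e^{kB\beta}\sum_{x\in I}\eps_x.
\]
So the event $H(A\sd I)\le H(A)-1/2$ has probability at most $e^{-\beta/2}+2e^{kB\beta}\sum_{x\in I}\eps_x$. It remains to sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anneal}]
Let $Z$ be the output, and set $Z_j=Z$ and $X_j=\emptyset$ after the last stage.

\smallskip
\textit{Step 1. The number of steps.} Let $G$ be the graph of Lemma~\ref{lem:graph} on $S$. A terminal exposed at scale $r_j$ is within $5\Lambda r_{j-1}$ of an edge of $G$ with length in $(r_j,5r_{j-1}]$. Hence $\#X_j^0$ is at most $C\Lambda^{2d}$ times the number of such edges. Each edge is counted for at most two values of $j$. Since $G$ has bounded degrees and $|G|\le CL_*$,
\begin{equation}\label{eq:sites}
\sum_j\#X^0_j\le C\Lambda^{2d}N,\qquad\sum_jr_j\,\#X^0_j\le C\Lambda^{2d}L_*.
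\end{equation}
In particular there are at most $CK\Lambda^{2d}N$ steps.

\smallskip
\textit{Step 2. Few improving moves remain.} Let $A_j$ be the final state of stage $j$. Call a nonempty set $I\subset X_j$ \emph{improving} if it satisfies the diameter bound of Proposition~\ref{prop:local}~\textit{b)} with $a=r_j$, and if $H_j(A_j\sd I)\le H_j(A_j)-r_j/2$. Let $u_j$ be the number of improving sets. Conditionally on $U$ and $Z_{j-1}$, Lemma~\ref{lem:heat} applies to $H_j/r_j$ with $B=C\Lambda$ and $k=C\Lambda^{3d}$. We choose first $\beta$ and then $K$, depending only on $d$ and $\Lambda$, so that the conditional mean of $u_j$ is at most $\Lambda^{-5d-3}\#X_j$. By~\eqref{eq:sites},
\begin{equation}\label{eq:u}
\Lambda^{3d+2}\,\Ex\sum_{j\ge1}r_ju_j\le\frac C\Lambda L_*.
\end{equation}

\smallskip
\textit{Step 3. Few points are selected.} Let $v\in A_j$ be such that $\{v\}$ is not improving. Deleting $v$ increases $L(Z_j)$ by more than $r_j/2$. Hence, in a minimum spanning tree of $S\cup Z_j$, the point $v$ has degree at least $3$ and is an end of an edge longer than $cr_j$. By Lemma~\ref{lem:count}~\textit{a)},
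\[
\#A_j\le u_j+2n_{Z_j}(cr_j)\le C\big(n_\emptyset(cr_j)+u_j+\#Z_{j-1}\big).
\]
Thus $r_j\#Z_j\le Cr_j(n_\emptyset(cr_j)+u_j)+(C/\Lambda)\,r_{j-1}\#Z_{j-1}$. Summing over $j$ and absorbing the last term, we get
\begin{equation}\label{eq:card}
\sum_{j\ge1}r_j\,\#Z_j\le C\sum_{j\ge1}r_j\big(n_\emptyset(cr_j)+u_j\big).
\end{equation}

\smallskip
\textit{Step 4. Conclusion.} Apply Proposition~\ref{prop:local} to $Z_j$, with $a=r_j$, $W=Z_{j-1}$, $A=A_j$, $A'=\emptyset$, and with $\pi(v)$ a grid point nearest to $v$. By item \textit{a)} we have $I_Q\subset X_j$. If $I_Q$ is not improving, then $g_Q\le2r_j\,\#I_Q$. Each improving set occurs for at most $C$ cubes. Therefore
\[
\sum_Qg_Q\le Cr_j\big(\#A_j+\omega(r_j)+\Lambda^{3d+2}u_j\big).
\]
The points inserted after stage $j$ are within $r_j$ of $S$, so $n_Z\le n_{Z_j}$ on $[3r_j,3r_{j-1}]$. Also $n_Z=0$ on $[3r_0,\infty)$. Summing~\eqref{eq:local} over $j\ge1$ and using~\eqref{eq:omega} and~\eqref{eq:card}, we obtain
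\[
L(Z)\le\Big(1+\frac C\Lambda\Big)L_*+C\sum_{j\ge0}r_j\big(\omega(r_j)+n_\emptyset(cr_j)\big)+C\Lambda^{3d+2}\sum_{j\ge1}r_ju_j.
\]
By~\eqref{eq:avg}, \eqref{eq:omega} and~\eqref{eq:u}, it follows that $\Ex\,L(Z)\le(1+C/\log\Lambda)L_*$. We choose $\Lambda$ so that $C/\log\Lambda\le\delta$.
\end{proof}

\end{document}
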